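\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal boundary estimates in $C^1$ domains]{Optimal boundary estimates for parabolic non-divergence equations in $C^1$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal nondegeneracy and growth estimates for uniformly parabolic non-divergence equations at a boundary point with an interior or exterior $C^1$ condition. For every modulus, they are attained up to a universal factor. They hold in arbitrary open sets, for fully nonlinear equations, and at Lipschitz points. When the boundary is a graph with a square Dini modulus, we also give a two-sided formula for the growth of positive solutions, and hence a necessary and sufficient condition for the Hopf--Oleinik lemma.
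\end{abstract}

\maketitle

\section{Introduction}

Let $\L=\sum a_{ij}(x,t)\p^2_{ij}$ have measurable coefficients with $\lambda I\le (a_{ij})\le\Lambda I$. A positive solution of
$$\p_tu-\L u=0$$
that vanishes on a $C^{1,\mathrm{Dini}}$ boundary grows linearly away from it. For a $C^1$ modulus $\omega$ that is not Dini, Andrade and Torres-Latorre \cite{AT26} proved that the slope at scale $\rho$ stays between constant multiples of
\begin{equation}\label{eq:old}
\exp\left(-C\int_\rho^1\omega(s)\frac{ds}{s}\right)\quad\text{and}\quad\exp\left(C\int_\rho^1\omega(s)\frac{ds}{s}\right).
\end{equation}
The integral diverges and $C$ is not identified, so the worst possible slopes are known only up to a power.

In this paper we determine them up to a universal factor, for every $\omega$. We compare the domain at each scale with a parabolic cone, instead of a half-space, and show that the cost of passing from one cone to the next is summable. To our knowledge, the resulting estimates have not been obtained before, even for the heat equation in several space variables.

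\subsection{Main results}
We work in $\{t\le0\}\subset\R^{n+1}$, with $n\ge2$. We write $Y=(x',t)$, $|Y|=|x'|+|t|^{1/2}$, and
$$Q_r=B_r'\times(-r,r)\times(-r^2,0],\qquad E_r=\overline{Q_{r/8}}+\left(\tfrac r2e_n,-\tfrac{r^2}2\right).$$
Constants called \emph{universal} depend only on $n,\lambda,\Lambda$. We consider
\begin{equation}\label{eq:F}
\p_tu-F(D^2u)=0,
\end{equation}
where $F$ is positively homogeneous of degree one and has ellipticity constants $\lambda,\Lambda$. A solution of $\p_tu=\L u$ is a supersolution for the Pucci operator $F=\M^-$ and a subsolution for $F=\M^+$. These two choices cover the setting of \cite{AT26}.

For $|\eps|\le\frac1{64}$, the cone $\{x_n>\eps|Y|\}$ carries a positive homogeneous solution of \eqref{eq:F} that vanishes on its boundary, unique up to a factor (Proposition \ref{prop:cones}). We call its degree $\alpha_F(\eps)$. This function is Lipschitz, and $\alpha_F(0)=1$. Given any nondecreasing $\omega:(0,2]\to[0,\frac1{64}]$, set
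$$\Phi_\pm(\rho,r):=\exp\left(-\int_\rho^r\alpha_F(\pm\omega(s))\frac{ds}{s}\right).$$

We begin with the lower bound.

\begin{thm}\label{thm:hopf}
Let $r\le1$, and let $\Omega$ be an open set such that
\begin{equation}\label{eq:int}
\{x_n>|Y|\omega(|Y|)\}\cap Q_r\subset\Omega .
\end{equation}
Let $u\ge0$ be a supersolution of \eqref{eq:F} in $\Omega\cap Q_r$. Then, for $0<\rho\le r/4$,
$$u(\rho e_n,0)\ge\frac1C\,\Phi_+(\rho,r)\inf_{E_r}u,$$
where $C$ is universal.
\end{thm}

The upper bound allows for a source term and boundary data.

\begin{thm}\label{thm:upper}
Let $r\le1$, and let $\Omega$ be an open set such that
\begin{equation}\label{eq:ext}
\Omega\cap Q_r\subset\{x_n>-|Y|\omega(|Y|)\}.
\end{equation}
Let $u\in C(\overline\Omega\cap Q_r)$ be bounded and satisfy $\p_tu-F(D^2u)\le f$ in $\Omega\cap Q_r$, with $f\in L^{n+1}$. Put
\begin{equation}\label{eq:b}
b(s):=\sup_{\p\Omega\cap Q_s}u^++s^{\frac n{n+1}}\|f\|_{L^{n+1}(\Omega\cap Q_s)}.
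\end{equation}
Then, for $0<\rho\le r/4$,
$$\sup_{\Omega\cap Q_\rho}u\le C\left(\Phi_-(\rho,r)\sup_{\Omega\cap Q_r}u^++\int_\rho^r\Phi_-(\rho,s)\,b(s)\frac{ds}{s}\right),$$
where $C$ is universal.
\end{thm}

Since $|\alpha_F(\eps)-1|\le C|\eps|$, these theorems contain the pointwise estimates of \cite[Theorems 1.1 and 1.2]{AT26}. For the first one, use $\inf_{E_{2r}}u\ge c\,u(re_n,-3r^2)$, which is the Harnack inequality. For the second, subtract from $u$ the affine part of the boundary datum, so that $b(s)\le Cs(\omega_f+\omega_g)(s)$ in the notation of that paper. Here $\Omega$ need not be a Lipschitz domain, and $C$ does not depend on $\omega$.

We do not ask that $\omega(0^+)=0$. The bound $\frac1{64}$ is a normalization: stretching $x_n$ reduces any bounded $\omega$ to this case, and changes only the ellipticity constants and the shape of the cylinders.

Neither rate can be improved, whatever $\omega$ and $F$ are.

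\begin{thm}\label{thm:sharp}
The parabolic Lipschitz domains
$$\Omega_\pm:=\left\{x_n>\pm\int_0^{|Y|}\omega(s)\,ds\right\}$$
satisfy \eqref{eq:int} and \eqref{eq:ext}, respectively. For each $r\le1$ there is a positive solution $u$ of \eqref{eq:F} in $\Omega_\pm\cap Q_r$, vanishing on $\p\Omega_\pm$, such that $\frac18\le\inf_{E_r}u\le\sup u\le2$ and
$$\frac1C\,\Phi_\pm(\rho,r)\le u(\rho e_n,0)\le\sup_{\Omega_\pm\cap Q_\rho}u\le C\,\Phi_\pm(\rho,r)\qquad\text{for }0<\rho\le r/4,$$
with $C$ universal. If $F$ is $\M^-$ or $\M^+$, then $u$ is a classical solution of $\p_tu=\L u$ for some $\L$ as above.
\end{thm}

In particular, we can identify the best constant in \eqref{eq:old}.

\begin{prop}\label{prop:kappa}
There is $\kappa=\kappa(n,\lambda,\Lambda)$ such that, as $\eps\downarrow0$,
$$\alpha_{\M^-}(\eps)=1+\kappa\eps+O(\eps^2),\qquad\alpha_{\M^+}(-\eps)=1-\kappa\eps+O(\eps^2).$$
Moreover,
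$$\kappa\ge\frac1{\sqrt{\pi\lambda}}+\frac{2|\mathbb S^{n-2}|}{|\mathbb S^{n-1}|},$$
with equality when $\lambda=\Lambda$.
\end{prop}

Thus, if $\omega(0^+)=0$ and $\omega$ is not Dini, every $C>\kappa$ is admissible in \eqref{eq:old}, and no $C<\kappa$ is. For instance, if $\omega(s)=a/|\log s|$ for small $s$, the optimal rates are $\rho|\log\rho|^{\mp\kappa a}$.

The previous theorems describe the worst domain with a given modulus. Our last result describes an individual domain: the slope of a solution is the exponential of the slope of a solution in a half-space. We write $Q_r'=B_r'\times(-r^2,0]$ and $Q_r^+=Q_r\cap\{x_n>0\}$, and $[\,\cdot\,]$ is the parabolic Lipschitz seminorm.

\begin{thm}\label{thm:formula}
Let $F$ be convex or concave. There are universal constants $\omega_0>0$ and $C$ with the following property. Let $\Omega=\{x_n>\Gamma(Y)\}$, where $\Gamma(0)=0$ and $[\Gamma]_{Q'_s}\le\omega(s)\le\omega_0$ for $s\le1$. Let $w$ solve \eqref{eq:F} in $Q_1^+$ with $w=-\Gamma(Y)$ on the parabolic boundary, and set
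$$\Psi(\rho):=\rho\exp\left(\frac{w(\rho e_n,0)}{\rho}\right),\qquad J(\rho):=\int_\rho^1\omega(s)^2\frac{ds}{s}.$$
Then, for $0<\rho\le\frac1{32}$:
\begin{itemize}
\item[(a)] every supersolution $u\ge0$ in $\Omega\cap Q_1$ satisfies
$$u(\rho e_n,0)\ge C^{-1}e^{-CJ(\rho)}\,\Psi(\rho)\inf_{E_1}u;$$
\item[(b)] every subsolution $u$ in $\Omega\cap Q_1$ with $u\le0$ on $\p\Omega$ satisfies
$$u(\rho e_n,0)\le Ce^{CJ(\rho)}\,\Psi(\rho)\sup_{\Omega\cap Q_1}u^+.$$
\end{itemize}
For the heat equation one can replace $\Psi(\rho)$ by $\rho e^{-I(\rho)}$, where
$$I(\rho):=\int_{-1}^{-\rho^2}\!\!\int_{B_1'}\Gamma(x',t)K(x',t)\,dx'dt,\qquad K(x',t):=\frac{e^{-|x'|^2/(4|t|)}}{(4\pi)^{n/2}|t|^{1+n/2}}.$$
\end{thm}

Suppose that $\omega$ is square Dini, that is, $J(0)<\infty$. Then the Hopf--Oleinik lemma holds at the origin for the heat equation if and only if $I$ is bounded above. It holds for every $\L$ if and only if $w(\rho e_n,0)/\rho$ is bounded below for $F=\M^-$. No sign condition on $\Gamma$ is needed.

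The error term $J$ is of the right order (Remark \ref{rem:square}). For a $C^1$ domain that is not square Dini and is not well approximated by slowly varying cones, we obtain only bounds with unbounded error terms. We also do not revisit the passage from pointwise estimates to a global modulus of continuity, which rests on interior regularity; see \cite{AT26}.

\subsection{Background}
In parabolic $C^{1,\mathrm{Dini}}$ domains, the boundary point lemma and the Lipschitz estimate go back to Kamynin and Khimchenko \cite{KK73,KK74}. Later versions, with unbounded lower order terms or for fully nonlinear equations, are in \cite{Naz12,MMW17,DLL25}; see also the survey \cite{AN22}. The bounds \eqref{eq:old} were first proved for elliptic equations by Torres-Latorre \cite{Tor26}. Our iteration follows the pattern of \cite{Tor26,AT26}, where one special solution is exchanged for another at each scale by means of an almost positivity lemma. Dyadic iteration had been combined with the boundary Harnack principle by Safonov \cite{Saf08}.

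Exact rates are classical for the Laplacian, starting with Warschawski's theorem on conformal maps of strips \cite{War42}, which already has a quadratic error term. Kozlov and Maz'ya \cite{KM05} proved an asymptotic formula for linear elliptic equations with constant coefficients near a flat Lipschitz boundary. Theorem \ref{thm:formula} is a parabolic and nonlinear counterpart of their formula. For the heat equation in one space variable, these questions concern Brownian motion and a moving barrier; see Uchiyama \cite{Uch80}.

Homogeneous solutions of fully nonlinear elliptic equations in cones were constructed by Armstrong, Sirakov and Smart \cite{ASS12}. For the heat equation in parabolic cones, see \cite{Tor24,FRT26}. We need, in addition, that these solutions depend on the cone in a Lipschitz way. It is not clear that this can be expected in $L^\infty$, because the solutions are only known to be H\"older continuous at the boundary. We prove it in $L^1$, and we show that an $L^1$ bound is enough for almost positivity, following the argument of De Silva and Savin \cite{DS22}.

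\subsection{Plan of the paper}
Section \ref{sect:prelim} fixes the notation and lists the known estimates that we use. Section \ref{sect:aux} contains the almost positivity lemma and a comparison lemma. The homogeneous solutions that serve as barriers are studied in Section \ref{sect:barriers}. We prove Theorems \ref{thm:hopf}--\ref{thm:sharp} in Section \ref{sect:main}, and Theorem \ref{thm:formula} and Proposition \ref{prop:kappa} in Section \ref{sect:formula}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Setting}
For $X=(x,t)$ and $s>0$ we write $sX=(sx,s^2t)$, and similarly $sY$. Homogeneity refers to these dilations. Open sets and boundaries are relative to $\{t\le0\}$. We put
$$Q_r(X)=X+Q_r,\qquad E=E_1,\qquad P=\left(\tfrac12e_n,-\tfrac34\right),\qquad[\Gamma]_A=\sup_{Y\ne Z\in A}\frac{|\Gamma(Y)-\Gamma(Z)|}{|Y-Z|}.$$
The letters $c,C$ denote positive universal constants.

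The Pucci operators $\M^-(M)$ and $\M^+(M)$ are the infimum and the supremum of $\operatorname{Tr}(AM)$ over $\lambda I\le A\le\Lambda I$. We assume that
$$F(sM)=sF(M)\ \ (s\ge0),\qquad\M^-(M-N)\le F(M)-F(N)\le\M^+(M-N).$$
Solutions, subsolutions and supersolutions are continuous, and refer to \eqref{eq:F} in the viscosity sense. When there is a right-hand side we use $L^{n+1}$-viscosity solutions \cite{CKS00}. We denote by $\underline S$ the class of subsolutions for $\M^+$, and by $\overline S$ the class of supersolutions for $\M^-$. Boundary inequalities are understood in terms of upper or lower limits.

\begin{defn}
A set $D=\{x_n>\Gamma(Y)\}$ is \emph{admissible} if $[\Gamma]_{Q_1'}\le\frac1{64}$ and $|\Gamma(0)|\le\frac1{16}$. In this case $|\Gamma|<\frac18$ in $Q_1'$.
\end{defn}

\subsection{Known estimates}
We use the following facts and their rescalings; see \cite{Wan92a,Wan92b,CKS00,IS13}.

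\begin{itemize}
\item[(F1)] If $v$ is a supersolution and $w$ is a subsolution, then $v-w\in\overline S$ and $w-v\in\underline S$, and the comparison principle holds. If $w\le0$ on a portion of the boundary, then $w^+$, extended by zero, is a subsolution across that portion.

\item[(F2)] \emph{Weak Harnack and Harnack inequalities.} Let $h\ge0$ belong to $\overline S$ in a cylinder $G\times(t_0,t_1]$, with $G$ connected. Let $A,B$ be compact subsets such that $A$ has interior points and is strictly earlier than $B$. Then $\inf_Bh\ge c'\inf_Ah$. If also $h\in\underline S$, then $\inf_Bh\ge c'\sup_Ah$. The constant $c'>0$ depends on $n,\lambda,\Lambda$ and the shape of the sets. We also apply this along chains of cylinders.

\item[(F3)] \emph{Local maximum principle.} If $0\le z\in\underline S$ in $Q_r$ and $\theta<1$, then $\sup_{Q_{\theta r}}z\le C_\theta|Q_r|^{-1}\|z\|_{L^1(Q_r)}$.

\item[(F4)] A solution in $Q_r(X)$ satisfies $|\nabla u(X)|\le Cr^{-1}\sup|u|$. If $F$ is convex or concave, the solution is classical and $|D^2u(X)|\le Cr^{-2}\sup|u|$.

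\item[(F5)] Let $D$ be admissible. The Dirichlet problem in $D\cap Q_1$ with continuous data on the parabolic boundary has a unique continuous solution $u$. If $u=0$ on $\p D$, its extension by zero is H\"older continuous in $Q_{3/4}$, with a universal exponent $\gamma\in(0,1)$ and norm at most $C\sup|u|$. (The boundary modulus comes from (F2), since the complement fills a fixed portion of every cylinder centered on the parabolic boundary. Existence follows from Perron's method if $\Gamma$ is smooth, and by approximation in general.)

\item[(F6)] If $v\in\underline S\cap\overline S$ in $Q_1^+$ vanishes on $\{x_n=0\}$, there is $a\in\R$ such that $|a|\le C\sup|v|$ and $|v-ax_n|\le C\theta^{1+\gamma}\sup|v|$ in $Q_\theta^+$ for all $\theta\le1$ \cite[Theorem 2.1]{Wan92b}.

\item[(F7)] If $0\le f\in L^{n+1}(Q_r)$, the equation $\p_t\psi-\M^+(D^2\psi)=f$ in $Q_r$ has a continuous strong solution with zero boundary values, and $0\le\psi\le Cr^{n/(n+1)}\|f\|_{L^{n+1}(Q_r)}$ \cite[Section 2]{CKS00}.
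\end{itemize}

\section{Auxiliary results}\label{sect:aux}

The first lemma is a version of \cite[Lemma 2.5]{DS22} in which the negative part is measured in $L^1$.

\begin{lem}\label{lem:pos}
There is a universal $C_0$ such that the following holds. Let $D$ be admissible, and let $h\in\overline S$ in $D\cap Q_1$, with $h\ge0$ on $\p D\cap Q_1$. If
$$\inf_Eh\ge C_0\|h^-\|_{L^1(D\cap Q_1)},$$
then $h\ge0$ in $D\cap Q_{1/2}$.
\end{lem}

\begin{proof}
We may assume that $\inf_Eh=1$. Let $z$ be $h^-$ extended by zero. By (F1) and (F3), $z\in\underline S$ in $Q_1$ and $\eta:=\sup_{Q_{7/8}}z\le C/C_0$. Write $d=x_n-\Gamma(Y)$. For $\delta\in(0,\frac1{32})$ to be chosen, set
$$R_j=Q_{1/2+2^{-j-3}},\qquad s_j=2^{-j-4},\qquad\delta_j=2^{-j}\delta,\qquad N_j=\sup_{R_j}z.$$
Note that $Q_{s_j}(X)\subset R_j$ whenever $X\in R_{j+1}$. We claim that
\begin{equation}\label{eq:ind}
h\ge a_j\ \text{ in }R_j\cap\{d\ge\delta_j\},\qquad N_j\le a_{j+1},
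\end{equation}
where $a_j=(c_1/2)^ja_0$, the constant $c_1\in(0,1)$ is universal, and $a_0=a_0(\delta)>0$. The lemma follows by letting $j\to\infty$.

Assume \eqref{eq:ind} for some $j$. Let $X\in R_{j+1}$ with $\delta_{j+1}\le d(X)<\delta_j$, and let $\sigma=\delta_j/4$. The cylinder
$$B'_\sigma(x')\times(x_n-\sigma,x_n+8\sigma)\times(t-\sigma^2,t]$$
is contained in $D\cap R_j$, and $d\ge\delta_j$ in its part above height $x_n+3\sigma$. Applying (F2) to $h+N_j\ge0$ in this cylinder gives $h(X)+N_j\ge c_1a_j$, with $c_1$ independent of $\delta$. Hence $h(X)\ge a_{j+1}$.

Next, in $R_j$ the function $z$ vanishes outside the strip $\{0<d<\delta_j\}$. For any $X\in R_{j+1}$, (F3) in $Q_{s_j}(X)$ therefore gives
$$z(X)\le C\frac{\delta_j}{s_j}N_j\le C\delta N_j.$$
We fix $\delta$ so that $C\delta\le c_1/2$. Then $N_{j+1}\le a_{j+2}$.

It remains to check \eqref{eq:ind} for $j=0$. The set $E$ is strictly earlier than $R_0=Q_{5/8}$. So (F2), applied to $h+\eta\ge0$ in $D\cap Q_{7/8}$, gives $h+\eta\ge2a_0$ in $R_0\cap\{d\ge\delta\}$ for some $a_0(\delta)>0$. We choose $C_0$ so large that $\eta\le a_1$.
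\end{proof}

As a consequence, an additive error in $L^1$ becomes a multiplicative error of the same size.

\begin{lem}\label{lem:comp}
Let $D$ be admissible. In $D\cap Q_1$, let $v\ge0$ be a supersolution with $\inf_Ev>0$, and let $w$ be a subsolution with $w\le0$ on $\p D\cap Q_1$. Then, in $D\cap Q_{1/2}$,
\begin{equation}\label{eq:comp}
w\le\left(1+C\,\frac{\|(w-v)^+\|_{L^1(D\cap Q_1)}}{\inf_Ev}\right)v
\end{equation}
and
\begin{equation}\label{eq:BH}
w\le C\,\frac{\|w^+\|_{L^1(D\cap Q_1)}}{\inf_Ev}\,v.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\|(w-v)^+\|_{L^1(D\cap Q_1)}$. By (F1) and (F3), $w-v\le C\eta$ on $E$. For $s\ge0$, the function $h=(1+s)v-w$ belongs to $\overline S$ and satisfies
$$\|h^-\|_{L^1}\le\eta,\qquad\inf_Eh\ge s\inf_Ev-C\eta.$$
Lemma \ref{lem:pos} with $s=(C+C_0)\eta/\inf_Ev$ gives \eqref{eq:comp}. To get \eqref{eq:BH}, replace $v$ by $\tau v$ and let $\tau\downarrow0$.
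\end{proof}

\section{Barriers}\label{sect:barriers}

Let $\mathcal C$ be the set of functions $\phi(Y)$ that are homogeneous of degree one and satisfy $[\phi]\le\frac1{64}$. For $\phi\in\mathcal C$ we write $K_\phi=\{x_n>\phi(Y)\}$ and $\|\phi\|=\sup_{Q_1'}|\phi|\le\frac1{32}$. Vertical translates of a function are denoted by
$$U^h(x,t):=U(x+he_n,t).$$

\begin{prop}\label{prop:cones}
For each $\phi\in\mathcal C$ there is a unique continuous homogeneous function $U_\phi\ge0$ on $\{t\le0\}$ that solves \eqref{eq:F} in $K_\phi$, vanishes outside $K_\phi$, and has $U_\phi(P)=1$. It is positive in $K_\phi$, and its degree $\alpha_F(\phi)$ lies in $[c,C]$. Moreover, for $\phi,\psi\in\mathcal C$ and $|h|,|h'|\le\frac18$,
\begin{gather}
U_\phi^h\le C\ \text{ in }Q_1,\qquad U_\phi^h\ge c\ \text{ in }E,\qquad U_\phi(e_n,0)\ge c,\label{eq:size}\\
|\alpha_F(\phi)-\alpha_F(\psi)|\le C\|\phi-\psi\|,\label{eq:alphaLip}\\
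\|U_\phi^h-U_\psi^{h'}\|_{L^1(Q_1)}\le C\big(\|\phi-\psi\|+|h|+|h'|\big).\label{eq:L1}
\end{gather}
\end{prop}

The exponent in the introduction is $\alpha_F(\eps)=\alpha_F(\eps|Y|)$. Since $U_0=2x_n^+$, we have $\alpha_F(0)=1$.

\begin{proof}
By a \emph{profile} for $\phi$ we mean a continuous function $U\ge0$, not identically zero, that solves \eqref{eq:F} in $K_\phi$, vanishes elsewhere, and satisfies $U(\frac12X)=\mu U(X)$ for some \emph{ratio} $\mu>0$.

\smallskip
\emph{Step 1. Existence of a profile.} We use the usual fixed point proof of the Krein--Rutman theorem. Let $\mathcal X$ be the set of nonnegative $v\in C(\overline{Q_1})$ that vanish outside $K_\phi$, with the supremum norm. For $v\in\mathcal X$, let $\bar v$ be the solution in $K_\phi\cap Q_1$ with boundary values $v$, extended by zero. Define $Tv(X)=\bar v(\frac12X)$. By (F1) and (F5), $T:\mathcal X\to\mathcal X$ is monotone, positively homogeneous, continuous and compact.

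The function $\zeta=(x_n-\frac14)^+\in\mathcal X$ is a subsolution, so $\bar\zeta\ge\frac18$ on $E$. By (F2), $\bar\zeta\ge c$ in $\overline{Q_{1/2}}\cap\{x_n\ge\frac18\}$. Therefore $T\zeta\ge\mu_0\zeta$ for a universal $\mu_0>0$.

For $\tau>0$, we apply Schauder's theorem to $v\mapsto(Tv+\tau\zeta)/\|Tv+\tau\zeta\|_\infty$ on $\{v\in\mathcal X:\|v\|_\infty\le1\}$. It gives $v_\tau$ and $\mu_\tau\le1+\tau$ such that
$$Tv_\tau+\tau\zeta=\mu_\tau v_\tau,\qquad\|v_\tau\|_\infty=1.$$
Let $\beta>0$ be the largest number with $v_\tau\ge\beta\zeta$. Then $\mu_\tau v_\tau\ge(\beta\mu_0+\tau)\zeta$, and so $\mu_\tau\ge\mu_0$. Letting $\tau\to0$ along a sequence, we find $v$ with $Tv=\mu v$, $\|v\|_\infty=1$ and $\mu\ge\mu_0$. Thus $v$ is itself a solution in $K_\phi\cap Q_1$, so that $\bar v=v$ and $v(\frac12X)=\mu v(X)$. This identity extends $v$ to a profile.

\smallskip
\emph{Step 2. Bounds for profiles.} In Steps 2 and 3 the constants also depend on a lower bound for the ratios. They are universal for the profiles of Step 1.

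Let $U$ be a profile with $\sup_{Q_1}U=1$, and let $d=x_n-\phi(Y)$. Since $\sup_{Q_8}U=\mu^{-3}$, (F5) bounds the H\"older norm of $U$ in $Q_6$. In particular, $\mu\le2^{-\gamma}$ and $U\le Cd^\gamma$ in $K_\phi\cap Q_6$. By (F4),
\begin{equation}\label{eq:grad}
|\nabla U|\le Cd^{\gamma-1}\quad\text{in }K_\phi\cap Q_3.
\end{equation}
Since $\sup_{Q_{1/2}}U=\mu$, H\"older continuity provides a point $X_1\in Q_{3/4}$ with $t_1\le-c$, $d(X_1)\ge c$ and $U(X_1)\ge\mu/2$. Fix $\theta=2^{-j}$ with $2\theta^2\le c$. The Harnack inequality gives $U\ge c_\sigma>0$ in $Q_\theta\cap\{d\ge\sigma\}$ for each $\sigma>0$. By self-similarity, a bound of the same form holds in $Q_4\cap\{d\ge\sigma\}$.

We may therefore renormalize so that $U(P)=1$, keeping these bounds. This proves \eqref{eq:size}. The function $d^{\gamma-1}$ is integrable along vertical segments, so \eqref{eq:grad} gives, for $|h|,|h'|\le\frac18$,
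\begin{equation}\label{eq:shift}
\|U^h-U^{h'}\|_{L^1(Q_1)}+\|U^h-U^{h'}\|_{L^\infty(E\cup\{P\})}\le C|h-h'|.
\end{equation}

\smallskip
\emph{Step 3. Comparison of two profiles.} Let $U,V$ be profiles for $\phi,\psi$, with ratios $\mu,\nu$ and $U(P)=V(P)=1$. Put $q=\nu/\mu$ and $\delta=2\|\phi-\psi\|\le\frac18$. We claim that
\begin{equation}\label{eq:claim}
|q-1|+\|U-V\|_{L^1(Q_1)}\le C\delta.
\end{equation}
Let $m$ be the largest constant and $M$ the smallest constant such that
\begin{equation}\label{eq:mM}
mU^{-\delta}\le V\le MU^\delta\quad\text{in }Q_1.
\end{equation}
Since $|\phi-\psi|\le\delta$ in $Q_2'$, we can apply \eqref{eq:BH} in $\{x_n>\phi\pm\delta\}\cap Q_2$, and we get $m\ge c$ and $M\le C$. Evaluating at $P$ shows that $m\le C$ and $M\ge c$. By self-similarity, the best constants in
\begin{equation}\label{eq:mMhalf}
m'U^{-\delta/2}\le V\le M'U^{\delta/2}\quad\text{in }Q_{1/2}
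\end{equation}
are $m'=qm$ and $M'=qM$.

Let $a_-=\inf_E(V-mU^{-\delta})\ge0$ and $a_+=\inf_E(MU^\delta-V)\ge0$. We show that
\begin{equation}\label{eq:gain}
qm\ge m+ca_--C\delta,\qquad qM\le M-ca_++C\delta.
\end{equation}
For the first inequality we work in the admissible set $D=\{x_n>\phi+\delta/2\}$, noting that $D\cap Q_1\subset K_\psi$. For $s\ge0$, consider
$$h=V-(m+s)U^{-\delta/2}=(V-mU^{-\delta})+m(U^{-\delta}-U^{-\delta/2})-sU^{-\delta/2}.$$
It belongs to $\overline S$ in $D\cap Q_1$ and is nonnegative on $\p D$. By \eqref{eq:shift} and \eqref{eq:mM},
$$\|h^-\|_{L^1(Q_1)}\le C(\delta+s),\qquad\inf_Eh\ge a_--C(\delta+s).$$
Let $C_1$ be large. If $a_-\ge C_1\delta$, Lemma \ref{lem:pos} applies with $s=a_-/C_1$ and gives $qm\ge m+a_-/C_1$. If $a_-<C_1\delta$, we use \eqref{eq:comp} with $v=V$ and $w=mU^{-\delta/2}$, and obtain $qm\ge m/(1+C\delta)$. In both cases the first inequality in \eqref{eq:gain} holds.

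The second one is proved in the same way in $D=\{x_n>\phi-\delta/2\}$, where $V$ is a subsolution that vanishes on $\p D\cap Q_1$. If $a_+\ge C_1\delta$, apply Lemma \ref{lem:pos} to $h=(M-s)U^{\delta/2}-V$ with $s=a_+/C_1\le M$. Otherwise, apply \eqref{eq:comp} with $v=MU^{\delta/2}$ and $w=V$.

Multiplying the inequalities in \eqref{eq:gain} by $M$ and $m$, respectively, we get
$$M(m+ca_--C\delta)\le qmM\le m(M-ca_++C\delta).$$
Hence $a_-+a_+\le C\delta$. The functions $V-mU^{-\delta}$ and $MU^\delta-V$ are nonnegative and belong to $\underline S\cap\overline S$ in $Q_1\cap\{x_n>\frac14\}$. By the Harnack inequality, their values at $P$ are at most $C\delta$. Since $V(P)=1$ and $|U^{\pm\delta}(P)-1|\le C\delta$, it follows that $|m-1|+|M-1|\le C\delta$. Now \eqref{eq:claim} follows from \eqref{eq:gain}, \eqref{eq:mM} and \eqref{eq:shift}.

\smallskip
\emph{Step 4. Conclusion.} Taking $\psi=\phi$ in \eqref{eq:claim} shows that there is only one profile $U_\phi$ with $U_\phi(P)=1$. For $s>0$, $U_\phi(s\,\cdot)$ is also a profile, so $U_\phi(sX)=U_\phi(sP)U_\phi(X)$. The function $s\mapsto U_\phi(sP)$ is continuous and multiplicative. It is therefore a power $s^{\alpha}$, with $2^{-\alpha}=\mu\in[\mu_0,2^{-\gamma}]$. Finally, \eqref{eq:alphaLip} and \eqref{eq:L1} follow from \eqref{eq:claim} and \eqref{eq:shift}.
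\end{proof}

\section{Optimal nondegeneracy and growth estimates}\label{sect:main}

We first prove an estimate in which the approximating cones are arbitrary. Choosing all of them flat gives \eqref{eq:old}. It determines the growth of solutions in any domain for which the quantity $\Sigma$ below stays bounded.

\begin{thm}\label{thm:general}
Let $r_k=2^{-k}r$. For $0\le k\le N$, let $\phi_k\in\mathcal C$ and $\delta_k\in[0,\frac1{16}]$, and set
$$\Pi_j=\prod_{k=j}^{N-1}2^{-\alpha_F(\phi_k)},\qquad\Sigma=\sum_{k=0}^N\delta_k+\sum_{k=0}^{N-1}\|\phi_k-\phi_{k+1}\|.$$
\begin{itemize}
\item[(a)] Assume that $\{x_n>\phi_k+\delta_kr_k\}\cap Q_{r_k}\subset\Omega$ for all $k$. If $u\ge0$ is a supersolution in $\Omega\cap Q_r$, then
$$u(\rho e_n,0)\ge ce^{-C\Sigma}\,\Pi_0\inf_{E_r}u\qquad\text{for }r_N/8\le\rho\le r_N/4.$$
\item[(b)] Assume that $\Omega\cap Q_{r_k}\subset\{x_n>\phi_k-\delta_kr_k\}$ for all $k$. If $u$ and $b$ are as in Theorem \ref{thm:upper}, then
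$$\sup_{\Omega\cap Q_{r_N/2}}u\le Ce^{C\Sigma}\left(\Pi_0\sup_{\Omega\cap Q_r}u^++\sum_{k=0}^N\Pi_k\,b(r_k)\right).$$
\end{itemize}
\end{thm}

\begin{proof}
Write $U_k=U_{\phi_k}$, $\mu_k=2^{-\alpha_F(\phi_k)}$ and $\eta_k=\delta_k+\delta_{k+1}+\|\phi_k-\phi_{k+1}\|$. By homogeneity, $U_k^h(\frac12X)=\mu_kU_k^{2h}(X)$.

\smallskip
(a) We may assume that $\inf_{E_r}u>0$. Extend $u$ by zero and put $u_k(X)=u(r_kX)$. This is a supersolution in $\{x_n>\phi_k+\delta_k\}\cap Q_1$. Let $m_k$ be the largest constant such that
$$u_k\ge m_kU_k^{-\delta_k}\quad\text{in }Q_{1/2}.$$
By \eqref{eq:BH} and \eqref{eq:size}, $m_0\ge c\inf_{E_r}u$.

Suppose that $m_k>0$, and let $v=u_{k+1}/(\mu_km_k)$. Then $v\ge U_k^{-2\delta_k}$ in $Q_1$. By \eqref{eq:size} and \eqref{eq:L1},
$$\inf_Ev\ge c,\qquad\big\|(U_{k+1}^{-\delta_{k+1}}-v)^+\big\|_{L^1(Q_1)}\le C\eta_k.$$
Applying \eqref{eq:comp} in $\{x_n>\phi_{k+1}+\delta_{k+1}\}$, we obtain
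$$m_{k+1}\ge\frac{\mu_km_k}{1+C\eta_k}.$$
Thus $m_N\ge e^{-C\Sigma}\Pi_0m_0$. This proves (a), because $U_N^{-\delta_N}(se_n,0)\ge c$ for $s\in[\frac18,\frac14]$.

\smallskip
(b) Let $\psi_k$ be given by (F7) in $Q_{r_k}$, with right-hand side $|f|\chi_\Omega$. Since $F(M+M')\le F(M)+\M^+(M')$, the function $u-\psi_k$ is a subsolution in $\Omega\cap Q_{r_k}$. Define
$$z_k(X)=\Big(u-\psi_k-\sup_{\p\Omega\cap Q_{r_k}}u^+\Big)^+(r_kX)$$
when $r_kX\in\Omega$, and $z_k(X)=0$ otherwise. Then $z_k$ is a subsolution in $Q_1$ that vanishes outside $\{x_n>\phi_k-\delta_k\}$. Moreover,
\begin{equation}\label{eq:zk}
z_k(X)\le u^+(r_kX)\le z_k(X)+Cb(r_k)\qquad\text{if }r_kX\in\Omega\cap Q_{r_k}.
\end{equation}
Let $M_k$ be the smallest constant such that $z_k\le M_kU_k^{\delta_k}$ in $Q_{1/2}$. By \eqref{eq:BH}, $M_0\le C\sup_{\Omega\cap Q_r}u^+$.

Take any $B>\mu_kM_k$. By \eqref{eq:zk}, $z_{k+1}\le BU_k^{2\delta_k}+Cb(r_k)$ in $Q_1$. Hence $v=BU_{k+1}^{\delta_{k+1}}$ satisfies
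$$\inf_Ev\ge cB,\qquad\|(z_{k+1}-v)^+\|_{L^1(Q_1)}\le CB\eta_k+Cb(r_k).$$
We apply \eqref{eq:comp} in $\{x_n>\phi_{k+1}-\delta_{k+1}\}$ and let $B\downarrow\mu_kM_k$. This gives
$$M_{k+1}\le(1+C\eta_k)\mu_kM_k+Cb(r_k).$$
To conclude, iterate this inequality, use $\Pi_{k+1}\le C\Pi_k$, and note that $u\le CM_N+Cb(r_N)$ in $\Omega\cap Q_{r_N/2}$.
\end{proof}

We now apply this with
\begin{equation}\label{eq:choice}
\phi_k=\pm\omega(2r_k)|Y|.
\end{equation}
Since $\omega$ is monotone, the sum $\sum\|\phi_k-\phi_{k+1}\|$ telescopes and is at most $\frac1{32}$. By \eqref{eq:alphaLip}, for the same reason,
$$\big|\log\Pi_j-\log\Phi_\pm(r_N,r_j)\big|\le C\sum_k\big(\omega(2r_k)-\omega(r_{k+1})\big)\le C.$$
As $\alpha_F$ is bounded, changing the arguments of $\Phi_\pm$ by bounded factors costs only a universal constant.

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
We have $|Y|\le2r_k$ in $Q_{r_k}$. So \eqref{eq:int} implies the hypothesis of Theorem \ref{thm:general}(a), with the plus sign in \eqref{eq:choice} and $\delta_k=0$. Then $\Sigma\le\frac1{32}$. Choosing $N$ with $r_N/8\le\rho\le r_N/4$ gives the result.
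\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use Theorem \ref{thm:general}(b) with $r/2$ in place of $r$, the minus sign in \eqref{eq:choice}, and $\delta_k=0$. Choose $N$ with $r_N/4<\rho\le r_N/2$. Since $b$ is nondecreasing,
$$\Pi_k\,b(r_k)\le C\int_{r_k}^{2r_k}\Phi_-(\rho,s)\,b(s)\frac{ds}{s}.$$
The intervals $(r_k,2r_k)$ are disjoint and contained in $(\rho,r)$, so we can add these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Gamma=\pm\int_0^{|Y|}\omega$. Then $[\Gamma]\le\frac1{64}$ and $|\Gamma|\le|Y|\omega(|Y|)$, which proves the first assertion. Let $u$ be the solution in $\Omega_\pm\cap Q_r$ with boundary values $(x_n-\Gamma)/r$. By comparison, $(x_n/r-\frac14)^+\le u\le2$, and $u>0$ by (F2).

With $\phi_k$ as in \eqref{eq:choice}, we have $|\Gamma-\phi_k|\le\delta_kr_k$ in $Q'_{r_k}$, where
$$\delta_k:=\frac1{r_k}\int_0^{2r_k}\big(\omega(2r_k)-\omega(s)\big)ds\le\sum_{j\ge0}2^{1-j}\big(\omega(2r_{k+j})-\omega(2r_{k+j+1})\big).$$
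Summing over $k$, we get $\sum_k\delta_k\le4\omega(2r)\le\frac1{16}$. Hence both parts of Theorem \ref{thm:general} apply, with $b=0$ and $\Sigma\le1$. They give the two-sided estimate.

If $F=\M^\pm$, then $u$ is classical by (F4). Let $A(X)$ have the same eigenspaces as $D^2u(X)$, with eigenvalues $\lambda$ or $\Lambda$ chosen according to the signs of those of $D^2u(X)$, so that $\operatorname{Tr}(AD^2u)=F(D^2u)$. Then $A$ is Borel measurable and defines $\L$.
\end{proof}

\section{An explicit formula in square Dini domains}\label{sect:formula}

Since $x_n$ solves \eqref{eq:F} and has zero Hessian, $x_n+w$ is a natural first approximation to a solution that vanishes on $\p\Omega$. We show that, after a change of variables, the error made at each scale is quadratic.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $r_k=2^{-k}$. We take $\omega_0$ small whenever needed.

\smallskip
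\emph{Step 1. Linear approximation of $w$.} Define
$$e(r)=\frac1r\min_{a\in\R}\sup_{Q_r^+}|w-ax_n|,$$
so that $e(1)\le2\omega(1)$. Given $r\le1$ and a minimizer $a$, let $v$ be the solution in $Q_r^+$ with boundary values $w-ax_n+\Gamma$. It vanishes on $\{x_n=0\}$, and $|v-(w-ax_n)|\le2r\omega(r)$ by comparison. By (F6),
$$e(\theta r)\le C\theta^\gamma\big(e(r)+\omega(r)\big)+2\omega(r)/\theta.$$
Fix $\theta=2^{-\ell}$ with $C\theta^\gamma\le\frac12$, and iterate. We find numbers $a_k$ such that
\begin{equation}\label{eq:ak}
|w-a_kx_n|\le\eps_kr_k\ \text{ in }Q_{r_k}^+,\qquad\eps_k:=C\sum_{j=0}^k2^{-(k-j)/\ell}\omega(r_j).
\end{equation}
Consecutive $\eps_k$ are comparable, and $\omega(r_k)\le\eps_k\le C\omega_0$. It follows that $|a_0|\le C$ and $|a_{k+1}-a_k|\le C\eps_k$. By Young's inequality for convolutions,
\begin{equation}\label{eq:young}
\sum_{k=0}^N\eps_k^2\le C\sum_{k=0}^N\omega(r_k)^2\le C\big(1+J(r_N)\big).
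\end{equation}

\smallskip
\emph{Step 2. A regularized distance.} We use the construction of \cite{Lie85}, in the localized form of \cite[Proposition 4.1]{AT26}. Let $\eta\ge0$ be smooth and compactly supported in $B_1'\times(-1,0)$, with integral one. Set
$$p(Y,y)=y+\int\Gamma(Y+yZ)\,\eta(Z)\,dZ.$$
Let $k\ge3$, $Y\in Q'_{r_k}$ and $0<y<2r_k$. Only the values of $\Gamma$ in $Q'_{3r_k}$ enter, and there $[\Gamma]\le C\eps_k$. Differentiating the kernel and subtracting $\Gamma(Y)$ under the integral, we get
$$\frac{|p-y-\Gamma|}{y}+|\p_yp-1|+|\nabla_{x'}p|+y|\p_tp|+y|D^2_{x',y}p|\le C\eps_k.$$
Hence the equation $p(Y,d)=x_n$ defines a smooth function $d$ in $\Omega\cap Q_{1/8}$. In $\Omega\cap Q_{r_k}$ it satisfies $0<d<2r_k$ and
\begin{equation}\label{eq:d}
\frac{|d-(x_n-\Gamma)|}{d}+|\nabla d-e_n|+d|\p_td|+d|D^2d|\le C\eps_k.
\end{equation}
In particular,
\begin{equation}\label{eq:sqrt}
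\p_t\sqrt d-\M^+(D^2\sqrt d)\ge(\lambda/8-C\eps_k)d^{-3/2}\ge cd^{-3/2}.
\end{equation}

\smallskip
\emph{Step 3. Approximate solutions.} For $k\ge3$, let $w_k=w-a_kx_n$ and
$$W_k(x,t)=x_n+w_k(x',d(x,t),t)\qquad\text{in }\Omega\cap Q_{r_k}.$$
This function vanishes on $\p\Omega$. Let $V_k\ge0$ be the solution in $\Omega\cap Q_{r_k}$ with boundary values $W_k^+$. We claim that
\begin{equation}\label{eq:VW}
|W_k-d|\le C\eps_kr_k,\qquad|V_k-W_k|\le C\eps_k^2r_k\qquad\text{in }\Omega\cap Q_{r_k}.
\end{equation}
Rescale so that $r_k=1$, and write $\eps=\eps_k$. Then $w_k$ is a solution in $Q_8^+$, bounded by $C\eps$, and it equals $-\Gamma$ on $\{x_n=0\}$, where $[\Gamma]\le C\eps$. For $Y_0\in Q_1'$, we apply Theorem \ref{thm:upper} at the boundary point $Y_0$ to $\pm(w_k+\Gamma(Y_0))$, with $F=\M^+$ and zero modulus. In the half-cylinder of radius $s\le4$ centered at that point, we obtain
$$|w_k+\Gamma(Y_0)|\le C\eps s\log(8/s)\le C\eps\sqrt s.$$
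Together with (F4), this gives, for $Y\in Q_1'$ and $0<x_n<2$,
\begin{equation}\label{eq:wk}
|w_k+\Gamma|+x_n|\nabla w_k|+x_n^2|D^2w_k|\le C\eps\sqrt{x_n}.
\end{equation}
By \eqref{eq:d} and \eqref{eq:wk}, $|W_k-d|\le C\eps\sqrt d$. This proves the first bound in \eqref{eq:VW}, and also shows that $W_k\ge d-C\eps\sqrt d\ge-C\eps^2$.

Let $A$ be the Jacobian matrix of $x\mapsto(x',d)$, so that $|A-I|\le C\eps$. With the derivatives of $w_k$ evaluated at $(x',d,t)$,
$$\p_tW_k=\p_tw_k+\p_nw_k\,\p_td,\qquad D^2W_k=A^\top D^2w_k\,A+\p_nw_k\,D^2d.$$
Since $w_k$ solves \eqref{eq:F}, we deduce from \eqref{eq:d} and \eqref{eq:wk} that
$$|\p_tW_k-F(D^2W_k)|\le C\eps^2d^{-3/2}.$$
By \eqref{eq:sqrt}, if $C$ is large, the functions $W_k\pm C\eps^2(1+\sqrt d)$ are a supersolution and a subsolution. They enclose $W_k^+$ on the parabolic boundary. The comparison principle now gives the second bound in \eqref{eq:VW}.

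\smallskip
\emph{Step 4. Iteration.} Let $\beta_k=a_{k+1}-a_k=O(\eps_k)$. By definition, $W_k=W_{k+1}+\beta_kd$. So \eqref{eq:VW} yields
$$|V_k-(1+\beta_k)V_{k+1}|\le C\eps_k^2r_k\qquad\text{in }\Omega\cap Q_{r_{k+1}}.$$
Both $V_k$ and $(1+\beta_k)V_{k+1}$ are nonnegative solutions that vanish on $\p\Omega$. By \eqref{eq:VW}, both are at least $cr_k$ on $E_{r_{k+1}}$. Applying \eqref{eq:comp} in both directions, we get
$$V_k/V_{k+1}=\exp\big(\beta_k+O(\eps_k^2)\big)\qquad\text{in }\Omega\cap Q_{r_{k+2}}.$$
Given $\rho\le\frac1{32}$, choose $N\ge3$ with $r_N/8\le\rho\le r_N/4$. By \eqref{eq:VW}, $V_N(\rho e_n,0)$ is comparable to $\rho$. By \eqref{eq:ak}, $a_N=w(\rho e_n,0)/\rho+O(1)$. Multiplying the identities above and using \eqref{eq:young}, we conclude that
$$V_3(\rho e_n,0)=\Psi(\rho)\exp\big(O(1+J(\rho))\big).$$
Parts (a) and (b) follow by comparing $u$ with $V_3$ through \eqref{eq:BH} in $Q_{1/8}$. In (a) we also use $\inf_{E_{1/8}}u\ge c\inf_Eu$, which is (F2).

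\smallskip
\emph{Step 5. The heat equation.} Let $\tilde w$ be the caloric Poisson integral of $-\Gamma\chi_{Q_1'}$ in $\{x_n>0\}$. By (F6), $|w-\tilde w|(\rho e_n,0)\le C\rho$. Moreover,
$$\frac{\tilde w(\rho e_n,0)}{\rho}=-\int_{Q_1'}\Gamma K\,e^{-\rho^2/(4|t|)}\,dx'dt.$$
Since $|\Gamma|\le|Y|$, we have $\int|\Gamma|K\,dx'\le C/|t|$. Also,
$$\int_0^\infty\big|e^{-\rho^2/(4\tau)}-\chi_{\{\tau>\rho^2\}}\big|\frac{d\tau}{\tau}$$
is finite and independent of $\rho$. Hence $w(\rho e_n,0)/\rho=-I(\rho)+O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Let $h$ solve $\p_th=\M^+(D^2h)$ in $Q_1^+$ with boundary values $|Y|$, and put
$$k(\rho)=\frac{h(\rho e_n,0)}{\rho|\log\rho|}.$$
For $0<\eps\le\omega_0$, we apply Theorem \ref{thm:formula} with $F=\M^\pm$, $\Gamma=\mp\eps|Y|$, $\omega\equiv\eps$, and $u$ the homogeneous solution. In this case $w=\pm\eps h$. Taking logarithms and dividing by $|\log\rho|$, we get
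$$\big|\alpha_{\M^\pm}(\mp\eps)-1\pm\eps k(\rho)\big|\le C\eps^2+\frac C{|\log\rho|}.$$
Thus the upper and lower limits of $k(\rho)$ as $\rho\to0$ are finite and differ by at most $C\eps$, for every $\eps$. So $k$ has a limit $\kappa$, and both expansions follow.

If $\lambda=\Lambda=1$, Step 5 above shows that $\kappa$ is determined by the identity
$$\int_{\R^{n-1}}|x'|K\,dx'+\int_{\R^{n-1}}|t|^{1/2}K\,dx'=\frac1{2|t|}\left(\frac{2|\mathbb S^{n-2}|}{|\mathbb S^{n-1}|}+\frac1{\sqrt\pi}\right).$$
Since $\int_{\rho^2}^1d\tau/(2\tau)=|\log\rho|$, the bracket equals $\kappa$. For $\lambda=\Lambda$ arbitrary, rescaling time divides the second term by $\sqrt\lambda$. In general $\M^+\ge\lambda\Delta$, so $h$ lies above the corresponding solution for $\lambda\Delta$. This gives the inequality.
\end{proof}

\begin{rem}\label{rem:square}
The square Dini condition cannot be dropped from the two-sided formula, even for the heat equation. Take $\Gamma=\int_0^{|x_1|}\omega(s)\,ds$. The cone $\{x_n>\eps|x_1|\}$ is a wedge, with exponent
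$$\frac{\pi}{\pi-2\arctan\eps}=1+\frac2\pi\eps+\frac4{\pi^2}\eps^2+O(\eps^3).$$
The proof of Theorem \ref{thm:sharp} applies with $\phi_k=\omega(2r_k)|x_1|$. It shows that a bounded positive solution vanishing on $\p\Omega$ satisfies
$$\log\frac{u(\rho e_n,0)}{\rho}=-\int_\rho^1\left(\frac2\pi\omega+\frac4{\pi^2}\omega^2+O(\omega^3)\right)\frac{ds}{s}+O(1).$$
On the other hand, the integral of $K$ over $\{|x_1|>s,\ t<0\}$ is $2/(\pi s)$. By Fubini's theorem, $I(\rho)=\frac2\pi\int_\rho^1\omega\,ds/s+O(1)$. Indeed, the truncations in the definition of $I$ change $\frac2{\pi s}\chi_{\{s>\rho\}}$ by $O(1+\rho^{-1}e^{-cs^2/\rho^2})$, which has bounded integral over $(0,1)$. Hence, for small $\omega$, the ratio $u(\rho e_n,0)/(\rho e^{-I(\rho)})$ tends to zero whenever $J(0)=\infty$.
\end{rem}

\end{document}
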